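\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{ftheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ch}{ch}
\newcommand{\C}{\mathbb C}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\HH}{\mathbb H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}

\title{On Kato's description of completed affine Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
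We give a short proof of Kato's theorem that the completion of an affine Hecke algebra at a central character is an equivariant extension algebra. Both algebras are obtained from the algebra of all endomorphisms of one module that preserve one submodule. On the geometric side this follows from a dimension count, so that neither $K$-theory nor convolution is needed. The proof covers every connected reductive group and every nonzero value of the parameter.
\end{abstract}

\section*{Introduction}
Let $G$ be a connected reductive group over $\C$ and let $\HH$ be its affine Hecke algebra. A semisimple element $a=(s,q)$ of $G\times\Gm$ determines a central character of $\HH$, and hence a completion $\widehat\HH_a$ of the Hecke algebra with parameter $q$. When $q$ is the order of the residue field of a $p$-adic field, the finite dimensional $\widehat\HH_a$-modules are the unramified admissible modules, with a given generalized infinitesimal character, of the split group dual to $G$.

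Let $G^s$ be the centralizer of $s$, and let $\pi^a:\widetilde\cN^a\to\cN^a$ be the map induced by the Springer resolution on $a$-fixed points. Motivated by a conjecture of Soergel on real groups, Kato proved the following.

\begin{ftheorem}[Kato \cite{K}; Theorem \ref{main} below]\label{intromain}
As topological $\C$-algebras,
$$\widehat\HH_a\cong\prod_n\Ext^n_{G^s}\bigl(\pi^a_*\C_{\widetilde\cN^a},\pi^a_*\C_{\widetilde\cN^a}\bigr).$$
\end{ftheorem}

Kato's proof, written for simply connected $G$, starts from the Kazhdan--Lusztig--Ginzburg realization of $\HH$ in equivariant $K$-theory \cite{KL,CG}. It continues through Thomason's localization theorem, K\"unneth formulas, equivariant Riemann--Roch, and the comparison of convolution with the Yoneda product. It ends with a specialization argument in three cases. Two other routes lead to results of this kind. One passes through Lusztig's reduction to graded Hecke algebras and their geometric realization \cite{L1,L2,Sol}. The other computes generators of the convolution algebra by torus localization \cite{VV,Sa} and matches them with modified generators of the Hecke algebra \cite{BK,R,D}.

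Our proof uses none of these results, and it never computes the action of a geometric generator. It has three steps, during which the parameter stays generic.
\begin{enumerate}
\item $\HH$ consists of all endomorphisms of its polynomial representation, linear over the center, that preserve a certain principal ideal.
\item After completion, that representation is the equivariant cohomology of $\widetilde\cN^a$, and the ideal consists of the classes that vanish over $\cN^a\setminus\{0\}$. The extension algebra preserves this ideal by functoriality, so it maps to the completed Hecke algebra.
\item This map is injective, and a count of Bruhat strata shows that it is bijective.
\end{enumerate}
One Gysin sequence then specializes the parameter, in the same way for all $q$.

The first step is a theorem of Ginzburg, Kapranov and Vasserot \cite[Theorem 2.2]{GKV}. We include a direct proof, which keeps their induction on leading terms but avoids their residue conditions and the Pittie--Steinberg theorem. The closest work on the geometric side is that of Crisan \cite{Cr}, who gives descriptions of the same type for convolution algebras attached to a single Borel-stable subspace of a representation, and relates them to \cite{GKV}. Teleman \cite{T} earlier described Coulomb branches by a condition involving an Euler class, also with the help of an extra scaling action. The use of a faithful polynomial representation is standard for quiver Hecke algebras \cite{VV,Sa}, and the exponential change of variables goes back to \cite{L1}. Reading off morphisms of complexes from global cohomology is the idea of Soergel's Erweiterungssatz \cite{Soe}. Our contribution is the observation that the first step supplies both the comparison map and the dimension bound that makes it surjective.

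\medskip
{\bf Warning:} The product in Theorem \ref{intromain} runs over all integers $n$. It is printed as a product over $n\ge0$ in \cite{K}, but the finitely many negative degrees must be included (Remark \ref{negative}). All functors on sheaves are derived, and all coefficients are complex.

\section{Notations}
\begin{itemize}
\item $G\supset B\supset T$: a connected reductive group over $\C$, a Borel subgroup, and a maximal torus. From \S\ref{stab} up to and including \S\ref{end}, the derived group of $G$ is assumed to be simply connected;
\item $\mathfrak g$, $\mathfrak t$, $\mathfrak n$: the Lie algebras of $G$, of $T$, and of the unipotent radical of $B$;
\item $\Phi\supset\Phi^+$: the roots of $\mathfrak g$ and of $\mathfrak n$. We write $e^\lambda$ for a weight $\lambda$ viewed as a function on $T$;
\item $W$, $\ell$, $<$: the Weyl group, its length function, and a fixed total order on $W$ in which shorter elements come first;
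\item $\Phi_w:=\Phi^+\setminus w\Phi^+=\{\alpha\in\Phi^+ ; s_\alpha w<w\}$ for $w\in W$;
\item $\cB:=G/B$, and $\cN\subset\mathfrak g$: the nilpotent cone. An element $(g,z)$ of $G\times\Gm$ acts on $\cB$ by $g$ and on $\mathfrak g$ by $z^{-1}\Ad(g)$;
\item $\pi:\widetilde\cN=G\times_B\mathfrak n\to\cN$: the Springer resolution;
\item $a=(s,q)$: any element of $T\times\Gm$. A superscript $a$ or $s$ denotes fixed points, so $G^s$ is the centralizer of $s$ and $W^s$ is its stabilizer in $W$;
\item $L:=G^s\times\Gm$, $\ M:=\widetilde\cN^a$, and $\cF:=\pi^a_*\C_M$;
\item $R:=\C[T\times\Gm]=\C[T][v,v^{-1}]$, and $\Lambda:=R^W$;
\item $S:=H^\bullet_{T\times\Gm}(pt)=\C[\mathfrak t][\hbar]$, where $\lambda,\hbar\in S^2$ are the first Chern classes of the characters $e^\lambda,v$;
\item $N^\sharp:=\prod_nN^n$, for a graded space $N^\bullet$ that is bounded below. The subspaces $\prod_{n\ge i}N^n$ define its topology.
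\end{itemize}

\section{Statement of the results}
\begin{definition}
The affine Hecke algebra $\HH$ is the $\C[v,v^{-1}]$-algebra that contains $R$, is free as a left $R$-module on elements $T_w$ ($w\in W$) with $T_1=1$, and satisfies the following relations. We have $T_yT_w=T_{yw}$ whenever $\ell(yw)=\ell(y)+\ell(w)$. For a simple root $\alpha$ and $f\in R$, we have $(T_{s_\alpha}+1)(T_{s_\alpha}-v)=0$ and
\begin{equation}\label{bern}
T_{s_\alpha}f=s_\alpha(f)T_{s_\alpha}+(v-1)\frac{f-s_\alpha(f)}{1-e^{-\alpha}}.
\end{equation}
\end{definition}

By (\ref{bern}), $\Lambda$ is central in $\HH$. Let $\widehat\Lambda$ be its completion at $a$, and put
$$\widehat\HH_a:=(\widehat\Lambda\otimes_\Lambda\HH)/(v-q),$$
with the adic topology given by the maximal ideal of $\widehat\Lambda$. This is the algebra considered in \cite{K}, because $\widehat\Lambda/(v-q)$ is the completion at $s$ of the complexified representation ring $\C[T]^W$ of $G$.

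\begin{theorem}\label{main}
For every $G$ and every $a$, the topological $\C$-algebras $\widehat\HH_a$ and $\Ext^\sharp_{G^s}(\cF,\cF)$ are isomorphic, the latter being equipped with the Yoneda product.
\end{theorem}

\begin{remark}\label{negative}
Take $G=SL_2$, $s=1$ and $q\ne1$. Then $\cN^a$ is a point and $\cF=\C\oplus\C[-2]$, so the product over $n\ge0$ has the quotient $\Ext^0=\C\times\C$. But $\widehat\HH_a$ has no one-dimensional module. Indeed, every $e^\lambda$ would act on it by $1$, and (\ref{bern}) for the fundamental weight would give $q=1$. So the negative degrees cannot be omitted.
\end{remark}

\begin{corollary}
The categories of finite dimensional continuous modules over $\widehat\HH_a$ and over $\Ext^\sharp_{G^s}(\cF,\cF)$ are equivalent.\qed
\end{corollary}

\section{Equivariant cohomology and related facts}
We work in the equivariant derived category of \cite{BL}. Besides its six operations, we use the following standard facts. In this section $G^s$ is assumed to be connected, so that $L$ is a connected reductive group with maximal torus $T\times\Gm$ and Weyl group $W^s$.

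\begin{itemize}
\item[(E1)] We have $H_L^\bullet(pt)=S^{W^s}$, and the equivariant cohomology of the flag variety of $L$ surjects onto its ordinary cohomology. Let $Y$ be an equivariant vector bundle over $L/(T\times\Gm)U$, where $U$ is unipotent and normalized by $T$. Then restriction to the base point gives $H^\bullet_L(Y)\cong S$.

\item[(E2)] For an equivariant vector bundle $Y$ with zero section $Y_0$, the kernel of $H_L^\bullet(Y)\to H_L^\bullet(Y\setminus Y_0)$ is the ideal generated by the Euler class. This is part of the Gysin sequence.

\item[(E3)] Borel--Moore homology $H^L_k(Y):=H_L^{-k}(Y,\omega_Y)$, where $\omega_Y$ is the dualizing complex, has a long exact sequence for a closed subvariety and its complement. It equals $H_L^{2\dim Y-k}(Y)$ if $Y$ is smooth and connected. Let $f_i:Y_i\to Y$ ($i=1,2$) be proper equivariant maps, with $Y_1$ smooth and connected. Adjunction and base change give isomorphisms, compatible with the action of $H_L^\bullet(pt)$,
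$$\Ext^n_L(f_{2*}\C,f_{1*}\C)\cong H^n_L(Y_2,f_2^!f_{1*}\C)\cong H^L_{2\dim Y_1-n}(Y_1\times_YY_2).$$

\item[(E4)] Forgetting the action of $\Gm$ is an algebra homomorphism. It fits into an exact sequence, in which we omit the arguments $(\cF,\cF)$:
$$\Ext_L^{n-2}\xrightarrow{\ \hbar\ }\Ext_L^n\longrightarrow\Ext^n_{G^s}\longrightarrow\Ext_L^{n-1}\xrightarrow{\ \hbar\ }\Ext_L^{n+1}.$$
This is the Gysin sequence, with coefficients in $\mathcal Hom(\cF,\cF)$, of the principal $\Gm$-bundle $EL\times_{G^s}\cN^a\to EL\times_L\cN^a$.
\end{itemize}

\section{Stabilizer algebras}\label{stab}
\begin{definition}
For a commutative $\C$-algebra $A$ with an action of $W$ and an element $f\in A$, we put
$$\cE(A,f):=\{D\in\End_{A^W}(A) ; D(fA)\subset fA\}.$$
\end{definition}

This is the kernel of $\End_{A^W}(A)\to\Hom_{A^W}(fA,A/fA)$. Suppose that $A$ is finitely generated, so that $A^W$ is Noetherian and $A$ is finite over it. Then for any flat commutative $A^W$-algebra $A'$ we have $(A'\otimes_{A^W}A)^W=A'$ and
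\begin{equation}\label{flat}
A'\otimes_{A^W}\cE(A,f)=\cE(A'\otimes_{A^W}A,f).
\end{equation}

Let $K$ be the fraction field of $R$. We put
$$\Delta:=\prod_{\alpha\in\Phi^+}(e^\alpha-v)\in R,\qquad c_w:=\prod_{\alpha\in\Phi_w}\frac{e^\alpha-v}{e^\alpha-1}\in K.$$
Inducing the character $T_w\mapsto v^{\ell(w)}$ from the finite Hecke algebra makes $R$ an $\HH$-module. The subalgebra $R$ acts on it by multiplication, and (\ref{bern}) gives
\begin{equation}\label{DL}
T_{s_\alpha}(f)=vf+(e^\alpha-v)\,\frac{s_\alpha(f)-f}{e^\alpha-1}.
\end{equation}

\begin{theorem}[cf. {\cite[Theorem 2.2]{GKV}}]\label{gkv}
Assume that the derived group of $G$ is simply connected. Then this action identifies $\HH$ with $\cE(R,\Delta)$.
\end{theorem}

\begin{proof}
The fraction in (\ref{DL}) lies in $R$, so $T_{s_\alpha}$ preserves $(e^\alpha-v)R$. It also commutes with the $s_\alpha$-invariant element $\Delta/(e^\alpha-v)$. Hence $\HH$ maps to $\cE(R,\Delta)$.

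We have $K=K^W\otimes_\Lambda R$. By Galois theory, each $\Lambda$-linear endomorphism of $R$ is therefore uniquely a sum $\sum_yf_y\,y$ with $y\in W$ and $f_y\in K$. Multiplying out (\ref{DL}) along a reduced word gives
\begin{equation}\label{tri}
T_w\in c_w\,w+\sum_{y<w}K\,y.
\end{equation}
So the action is faithful. Now let $D=\sum_{y\le w}f_y\,y\in\cE(R,\Delta)$. It suffices to show that $f_w\in c_wR$, since we can then subtract an element of $RT_w$ and use induction on $w$.

For $y<w$ and $r\in R$, the operator $D\circ r-y(r)D$ again lies in $\cE(R,\Delta)$. Its coefficient at $x\in W$ is $f_x\cdot(x(r)-y(r))$, which vanishes for $x=y$. Perform this operation once for each $y<w$, with arbitrary elements $r_y\in R$. We obtain
$$g\,w\in\cE(R,\Delta),\qquad\text{where}\quad g=f_w\prod_{y<w}\bigl(w(r_y)-y(r_y)\bigr).$$
Evaluating at $1$ and at $\Delta$ shows that $g\in R$ and that $\Delta$ divides $g\,w(\Delta)$. The elements $e^\alpha-v$ ($\alpha\in\Phi$) are pairwise non-associate primes of the factorial ring $R$. Hence
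\begin{equation}\label{div}
g\in\prod_{\alpha\in\Phi_w}(e^\alpha-v)\cdot R.
\end{equation}

For $y<w$, let $b_y$ be the greatest common divisor of the elements $w(r)-y(r)$ with $r\in R$. Their common zeros are the fixed points of $yw^{-1}$ in $T\times\Gm$. These have codimension at least two unless $yw^{-1}$ is a reflection. So $b_y=1$ unless $y=s_\alpha w$ with $\alpha\in\Phi_w$. In that case $b_y=e^\alpha-1$. Indeed, $e^\alpha-1$ divides every $r-s_\alpha(r)$. By the hypothesis on $G$ there is a weight $\lambda$ with $\langle\lambda,\alpha^\vee\rangle=1$, and then $e^\lambda-s_\alpha(e^\lambda)=e^{\lambda-\alpha}(e^\alpha-1)$.

Given a prime of $R$, we may choose each $r_y$ so that $w(r_y)-y(r_y)$ and $b_y$ have the same valuation at that prime. Thus (\ref{div}) remains true with $g$ replaced by $f_w\prod_{y<w}b_y=f_w\prod_{\alpha\in\Phi_w}(e^\alpha-1)$. This says that $f_w\in c_wR$.
\end{proof}

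\section{Proof of Theorem \ref{main}}
\subsection{The common module}
Until \S\ref{general}, the derived group of $G$ is simply connected. Then $G^s$ is connected by a theorem of Steinberg \cite{St}, its roots are the $\alpha$ with $e^\alpha(s)=1$, and each component of $\cB^s$ is equivariantly isomorphic to the flag variety of $G^s$ (see \cite[\S8.8]{CG}). By the Bruhat decomposition of $G^s$, the $T$-fixed points of any $G^s$-orbit in $\cB^s$ or in $\cB^s\times\cB^s$ form a single $W^s$-orbit. So these orbits are, without repetition,
$$\cB_t:=G^s\cdot xB,\qquad O_{t,w}:=G^s\cdot(xB,xwB)\qquad(t\in Ws,\ w\in W).$$
Here and below, $x\in W$ is any element with $x^{-1}(s)=t$.

The part $M_t$ of $M$ over $\cB_t$ is an $L$-equivariant vector bundle. Its fiber at $xB$ is the sum of the root spaces $\mathfrak g_{x\alpha}$ with $\alpha\in\Phi^+$ and $e^\alpha(t)=q$. Using (E1), we identify $H^\bullet_L(M_t)$ with $S$ by restricting to $xB$ and then applying $x^{-1}$. This sends $c_1(G\times_B\C_\lambda)$ to $\lambda$ and $\hbar$ to $\hbar$, so it does not depend on $x$. Thus
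$$P:=H_L^\bullet(M)=\bigoplus_{t\in Ws}S.$$
Let $W$ act on $P$ by $(wf)_{w(t)}=w(f_t)$. The pullback of $f\in H_L^\bullet(pt)=S^{W^s}$ has $t$-component $x^{-1}(f)$. Hence $H^\bullet_L(pt)=P^W$. The Euler class $\delta\in P$ of the bundle $M\to\cB^s$ has components
$$\delta_t=\prod_{\alpha\in\Phi^+,\ e^\alpha(t)=q}(\alpha-\hbar).$$
We put $\cE^\bullet:=\cE(P,\delta)$. This is a graded algebra, finite over $H^\bullet_L(pt)$.

Define a $W$-equivariant algebra homomorphism $\ch:R\to P^\sharp$ by
$$\ch(e^\lambda)_t=e^\lambda(t)\exp(\lambda),\qquad\ch(v)_t=q\exp(\hbar).$$
Its $t$-component is the Taylor expansion at $(t,q)$ in exponential coordinates. Up to units of $S^\sharp$, we have
\begin{equation}\label{units}
\begin{aligned}
\ch(e^\alpha-v)_t&\sim\begin{cases}\alpha-\hbar&\text{if }e^\alpha(t)=q,\\1&\text{otherwise,}\end{cases}\\
\ch(e^\alpha-1)_t&\sim\begin{cases}\alpha&\text{if }e^\alpha(t)=1,\\1&\text{otherwise.}\end{cases}
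\end{aligned}
\end{equation}

\begin{lemma}\label{completion}
The map $\ch$ induces isomorphisms $\widehat\Lambda\otimes_\Lambda R\cong P^\sharp$, $\ \widehat\Lambda\cong H^\sharp_L(pt)$, and $\widehat\Lambda\otimes_\Lambda\HH\cong\cE^\sharp$.
\end{lemma}

\begin{proof}
The ring $\widehat\Lambda\otimes_\Lambda R$ is the product of the completions of $R$ at the points $(t,q)$ with $t\in Ws$. This gives the first isomorphism, and taking $W$-invariants gives the second. By (\ref{units}), $\ch(\Delta)$ and $\delta$ generate the same ideal. For a finitely generated graded module $N$ over $H_L^\bullet(pt)$, the completion at the ideal of positive degree elements is $N^\sharp=H_L^\sharp(pt)\otimes_{H^\bullet_L(pt)}N$. Theorem \ref{gkv} and two applications of (\ref{flat}) now give
\[
\widehat\Lambda\otimes_\Lambda\HH=\cE(\widehat\Lambda\otimes_\Lambda R,\Delta)\cong\cE(P^\sharp,\delta)=\cE^\sharp.\qedhere
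\]
\end{proof}

\subsection{Two dimension counts}
For $t\in Ws$ and $w\in W$, put
$$d(t,w):=\#\{\alpha\in\Phi_w ; e^\alpha(t)=q\}-\#\{\alpha\in\Phi_w ; e^\alpha(t)=1\}.$$
This integer will appear first as the order of $c_w$ at $(t,q)$, and then as a difference of dimensions.

\begin{lemma}\label{upper}
We have $\dim\cE^n\le\sum_{t,w}\dim S^{n-2d(t,w)}$ for all $n$.
\end{lemma}

\begin{proof}
Let $Q$ be the fraction field of $S^\sharp$. Each component of $\ch$ is injective, so it extends to $K\to Q$. By (\ref{units}), $\ch(c_w)_t$ is a unit of $S^\sharp$ times a homogeneous rational function $\gamma_{t,w}$ of degree $2d(t,w)$.

Let $D\in\cE^n$. By Lemma \ref{completion} and (\ref{tri}), we can write
$$D=\sum_yh_yT_y=\sum_yf_y\,y,\qquad h_y\in P^\sharp,\quad f_y\in\bigoplus_tQ.$$
The $f_y$ are unique by Dedekind's lemma, because for each $t$ the homomorphisms $r\mapsto\ch(y(r))_t$ from $R$ to $Q$ are distinct. Let $\sigma$ be the automorphism of $S^\sharp$, of $Q$, and of $P^\sharp$ that multiplies elements of degree $k$ by $2^k$. It commutes with $W$, and $\sigma D\sigma^{-1}=2^nD$. Hence $\sigma(f_y)=2^nf_y$.

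Suppose that $f_y=0$ for all $y>w$. Then $f_w=h_w\ch(c_w)$ by (\ref{tri}). So $(f_w)_t/\gamma_{t,w}$ lies in $S^\sharp$, and its behavior under $\sigma$ places it in $S^{n-2d(t,w)}$. As $w$ varies, these vanishing conditions filter $\cE^n$, and we have embedded the $w$-th subquotient in $\bigoplus_tS^{n-2d(t,w)}$.
\end{proof}

\begin{lemma}\label{size}
The $H_L^\bullet(pt)$-module $\Ext_L^\bullet(\cF,\cF)$ is torsion-free, and
$$\dim\Ext_L^n(\cF,\cF)=\sum_{t,w}\dim S^{n-2d(t,w)}.$$
\end{lemma}

\begin{proof}
By (E3), we have
$$\Ext^n_L(\cF,\cF)=\bigoplus_tH^L_{2\dim M_t-n}(M_t\times_{\cN^a}M).$$
Let $Z_{t,w}$ be the part of $M_t\times_{\cN^a}M$ over $O_{t,w}$. It is an equivariant vector bundle. Consider the roots $x\alpha$ with $\alpha\in\Phi^+\cap w\Phi^+$. Those with $e^\alpha(t)=q$ are the $T$-weights of the fiber at $(xB,xwB)$. Those with $e^\alpha(t)=1$ are the roots of the stabilizer of this point in $G^s$, which is the product of $T$ and a unipotent group. Comparing with $Z_{t,1}\cong M_t$, we find that $\dim M_t-\dim Z_{t,w}=d(t,w)$. By (E3) and (E1),
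$$H^L_{2\dim M_t-n}(Z_{t,w})=H_L^{n-2d(t,w)}(Z_{t,w})\cong S^{n-2d(t,w)}.$$
Add the $Z_{t,w}$ one at a time, in order of increasing $\dim O_{t,w}$. Their homology is even, so the long exact sequences break into short ones. Thus $\Ext_L^\bullet(\cF,\cF)$ is an iterated extension of the shifted copies of $S$ displayed above, each of which is torsion-free over $H_L^\bullet(pt)$.
\end{proof}

\subsection{The isomorphism}\label{end}
\begin{lemma}\label{faithful}
The action of $\Ext_L^\bullet(\cF,\cF)$ on $H^\bullet_L(\cN^a,\cF)=P$ gives an isomorphism of graded $H_L^\bullet(pt)$-algebras $\Ext^\bullet_L(\cF,\cF)\cong\cE^\bullet$.
\end{lemma}

\begin{proof}
Let $i$ and $j$ be the inclusions of $\{0\}$ and of its complement in $\cN^a$. A morphism $\phi:\cF\to\cF[n]$ acts on $P$ linearly over $H_L^\bullet(pt)=P^W$. It preserves the kernel of
$$H_L^\bullet(\cN^a,\cF)\longrightarrow H_L^\bullet(\cN^a\setminus\{0\},j^*\cF)=H_L^\bullet(M\setminus\cB^s),$$
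which is $\delta P$ by (E2). So we have a homomorphism $\Ext_L^\bullet(\cF,\cF)\to\cE^\bullet$. By Lemmas \ref{upper} and \ref{size}, it is enough to prove that it is injective.

Suppose that $\phi$ acts on $P$ by zero. By base change, $i^*\cF$ is the direct image of $\C_{\cB^s}$ to a point. Restriction identifies $P$ with $H_L^\bullet(i^*\cF)=H_L^\bullet(\cB^s)$. By (E1), we can lift a homogeneous basis of $H^\bullet(\cB^s)$ to this group. The lifts define a morphism $\bigoplus_k\C[-n_k]\to i^*\cF$. It is an isomorphism, since it becomes one when the equivariance is forgotten. Its composite with $i^*\phi$ is zero by assumption, so $i^*\phi=0$.

By adjunction, the composite $\cF\to\cF[n]\to i_*i^*\cF[n]$ vanishes. Hence $\phi$ factors through $j_!j^*\cF[n]$. Now consider the Euler class of the $L$-module $\mathfrak g$,
$$\epsilon=(-\hbar)^{\dim T}\prod_{\alpha\in\Phi}(\alpha-\hbar)\in H_L^\bullet(pt).$$
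It is nonzero, and by (E2) it restricts to zero on $\mathfrak g\setminus\{0\}$. So it acts by zero on $j^*\cF$, and hence on $j_!j^*\cF$. Therefore $\epsilon\phi=0$, and $\phi=0$ by Lemma \ref{size}.
\end{proof}

Lemmas \ref{completion} and \ref{faithful} give an isomorphism of algebras over $\widehat\Lambda\cong H_L^\sharp(pt)$,
\begin{equation}\label{generic}
\widehat\Lambda\otimes_\Lambda\HH\cong\Ext_L^\sharp(\cF,\cF).
\end{equation}
It involves no further choices: two elements correspond if they act in the same way on $P^\sharp$. It sends $v-q$ to $q(\exp(\hbar)-1)$, which is $\hbar$ times a unit. By Lemma \ref{size}, multiplication by $\hbar$ is injective on $\Ext_L^\bullet(\cF,\cF)$. So (E4) identifies its cokernel with $\Ext^\bullet_{G^s}(\cF,\cF)$, and we obtain
\begin{equation}\label{special}
\widehat\HH_a\cong\Ext_L^\sharp(\cF,\cF)/(\hbar)\cong\Ext^\sharp_{G^s}(\cF,\cF).
\end{equation}
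Since $\Ext_{G^s}^\bullet(\cF,\cF)$ is a finitely generated graded $H_L^\bullet(pt)$-module, the topology on the right is the adic topology given by the maximal ideal of $H_L^\sharp(pt)\cong\widehat\Lambda$. Thus (\ref{special}) is a homeomorphism. This proves Theorem \ref{main} when the derived group is simply connected, which includes the case proved in \cite{K}.

\subsection{Other isogeny types}\label{general}
Any connected reductive group has the form $\overline G=G/C$, with $G$ as above and $C$ finite and central. We mark the objects attached to $\overline G$ by a bar, and we lift $\bar s$ to $s\in T$. Put $C_s:=\{c\in C ; cs\in Ws\}$. We show that the theorem for $\overline G$ follows by taking $C_s$-invariants in (\ref{special}).

The group $C$ acts on $R$ by $c(e^\lambda)=e^\lambda(c)e^\lambda$. By (\ref{DL}), this action commutes with the $T_w$. So $C$ acts on $\HH\subset\End_\C(R)$ by conjugation, and $\overline\HH=\HH^C$. It permutes the points of $T/W$ over $\bar s$ transitively, with stabilizer $C_s$. The completion of $\HH/(v-q)$ at $\bar s$ is the product of its completions at these points. Hence the completed Hecke algebra of $\overline G$ is $(\widehat\HH_a)^{C_s}$. It carries the subspace topology, because $\widehat\Lambda$ is finite over the completion of $\overline\Lambda$ and the invariants form a direct summand over the latter ring.

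Let $G'\subset G$ be the preimage of the centralizer of $\bar s$. The map $g\mapsto gsg^{-1}s^{-1}$ identifies $G'/G^s$ with $C_s$. The morphism $\pi^a$ is the same for $G$ and for $\overline G$. Finite groups have no higher cohomology over $\C$, so we have isomorphisms of graded algebras
$$\Ext^\bullet_{G'/C}(\cF,\cF)\cong\Ext^\bullet_{G'}(\cF,\cF)\cong\Ext^\bullet_{G^s}(\cF,\cF)^{C_s}.$$

An element of $G'$ with image $c\in C_s$ maps $M_{ct}$ onto $M_t$. It fixes the classes $\lambda$ and $\hbar$, which come from $G\times\Gm$-equivariant line bundles. So it acts on $P$ by $(cf)_t=f_{ct}$. We also have $\ch(c(r))_t=\ch(r)_{ct}$ for $r\in R$. Thus $c$ acts on both sides of (\ref{generic}) as conjugation by the same operator on $P^\sharp$. It follows that (\ref{generic}) and (\ref{special}) are $C_s$-equivariant, and taking invariants completes the proof of Theorem \ref{main}.\qed

\end{document}
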